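\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\arabic*)},ref={\rm\arabic*}}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\EI}{E_{\mathrm{I}}}
\newcommand{\EII}{E_{\mathrm{II}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

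\title[Magic squares of squares and perfect triangles]{The rational and elliptic curves on the surfaces of magic squares of squares and of perfect triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all curves of genus $0$ and $1$ on two nodal surfaces of general type that encode classical Diophantine problems. On the surface of $3\times3$ magic squares of squares these are $128$ conics and $16$ elliptic quartics. On the surface of triangles with rational sides, medians and area they are the loci of degenerate and of isosceles triangles, together with one further locus of genus $1$, for which we give an equation. The proofs use a quotient of the complex ball in the first case and a tiling of the hyperbolic plane in the second. It follows that for either problem any infinite set of non-trivial rational solutions is Zariski dense. Hence the Bombieri--Lang conjecture implies that there are, up to scaling, only finitely many magic squares of distinct squares and only finitely many perfect triangles.
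\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and quasi-hyperbolicity}
We work over $\CC$. Curves are integral, and genus means geometric genus. A projective surface is called \emph{algebraically quasi-hyperbolic} if the set of its curves of genus at most $1$ is finite.

For singular surfaces this property can often be established by counting symmetric differentials on a resolution, as in Bogomolov--de Oliveira \cite{BO}, Bruin--Thomas--V\'arilly-Alvarado \cite{BTV} and Bruin--Ilten--Xu \cite{BIX}. According to a recent preprint of Guo--Hou--Xie \cite[Theorem~1.1]{GHX}, which builds on \cite{OAI}, it holds for every surface of general type.

For a Diophantine application one needs more than finiteness. The Bombieri--Lang conjecture confines all but finitely many rational points to the curves of genus at most $1$, and a single overlooked curve could carry infinitely many solutions. So one needs the list of these curves. Bruin--Ilten--Xu obtain such information for the surfaces of Labs by solving the differential equation given by an explicit symmetric differential of degree $2$.

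We find the complete list for two surfaces attached to well-known open problems. In each case we prove a lower bound for the genus that just excludes genus $0$. A curve of genus $1$ then has to attain equality, which makes it a geodesic for a hyperbolic metric. This is rigid enough to identify the curve.

\subsection{Magic squares of squares}
Every $3\times 3$ magic square has the form
\[
\begin{pmatrix}
a+b&a-b-c&a+c\\
a-b+c&a&a+b-c\\
a-c&a+b+c&a-b
\end{pmatrix}.
\]
It is not known whether the entries can be nine distinct integer squares; see \cite{Bremner}. The equations
\begin{equation}\label{E:X}
x_{ij}^2=a+ib+jc\quad\text{for } i,j\in\{-1,0,1\}
\end{equation}
define, after elimination of $a,b,c$, a complete intersection $X\subset\PP^8$ of six quadrics. It has $256$ singularities of type $A_1$ and canonical sheaf $\sO_X(3)$. We prove the following in Section~\ref{S:proof_magic}.

\begin{theorem}\label{T:magic}
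The surface $X$ contains exactly $144$ curves of genus at most $1$. They are the $128$ conics that make up the locus $bc=0$ and the $16$ quartic curves of genus $1$ that make up the locus $a=0$.
\end{theorem}

The proof also bounds how often a curve of any genus can pass through the singularities; see Section~\ref{S:proof_nodes}.

\begin{proposition}\label{P:nodes}
Let $\sE$ be the reduced exceptional divisor of the minimal resolution of $X$. Let $C\subset X$ be a curve of genus $g$ on which $bc(b^2-c^2)\prod x_{ij}$ does not vanish identically. Then the strict transform of $C$ satisfies
\[\sE\cdot C\leq 6(g-1).\]
\end{proposition}

\subsection{Perfect triangles}
A non-degenerate triangle is \emph{perfect} if its sides, its medians and its area are all rational. Whether one exists is Problem D21 in \cite{Guy}. We write $x_1,x_2,x_3$ for the sides, $y_1,y_2,y_3$ for twice the medians, and $w$ for four times the area. With $\sigma=x_1^2+x_2^2+x_3^2$ we have
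\begin{equation}\label{E:T}
y_i^2=2\sigma-3x_i^2\quad\text{for }i=1,2,3,\qquad w^2=\sigma^2-2(x_1^4+x_2^4+x_3^4).
\end{equation}
These equations define a surface $T\subset\PP(1,1,1,1,1,1,2)$ with $96$ singularities of type $A_1$ and canonical sheaf $\sO_T(2)$. Here the list contains a locus that is not visible from the symmetries of the problem. See Section~\ref{S:proof_triangle} for the proof.

\begin{theorem}\label{T:triangle}\leavevmode
\begin{enumerate}
\item The curves of genus $0$ on $T$ are the components of $w=0$.
\item The curves of genus $1$ on $T$ are the components of the isosceles locus
\[(x_1^2-x_2^2)(x_2^2-x_3^2)(x_3^2-x_1^2)=0\]
and the components of
\begin{equation}\label{E:extra}
16\,x_1x_2x_3y_1y_2y_3=\pm\, w\,(5\sigma^2-4w^2).
\end{equation}
\item Each curve of genus $1$ on $T$ contains only finitely many points of $T(\QQ)$.
\end{enumerate}
\end{theorem}

\subsection{Diophantine applications}
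We count magic squares and triangles up to scaling.

\begin{corollary}\label{C:diophantine}
Let $F$ be a non-zero homogeneous polynomial in three variables.
\begin{enumerate}
\item Only finitely many magic squares of distinct rational squares satisfy $F(a,b,c)=0$, and only finitely many perfect triangles satisfy $F(x_1,x_2,x_3)=0$.
\item If $X(\QQ)$ is not Zariski dense in $X$, then there are only finitely many magic squares of distinct rational squares. If $T(\QQ)$ is not Zariski dense in $T$, then there are only finitely many perfect triangles.
\end{enumerate}
\end{corollary}

\begin{proof}
A proper closed subset of $X$ or $T$ is a finite union of points and curves. By Faltings \cite{Faltings}, only curves of genus at most $1$ can contain infinitely many rational points. A magic square with $bc=0$ has repeated entries. So does one with $a=0$ whose entries are rational squares, since $b$ and $-b$ are both entries. A triangle with $w=0$ is degenerate. Both parts now follow from Theorems~\ref{T:magic} and~\ref{T:triangle}.
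\end{proof}

The first part is unconditional. The hypotheses of the second part are instances of the Bombieri--Lang conjecture, a proof of which has been announced in \cite{OAI}. Our proofs use neither \cite{OAI} nor \cite{GHX}. We do not decide whether a magic square of distinct squares or a perfect triangle exists.

\subsection{Literature}
The quasi-hyperbolicity of $X$ was proved in \cite{BTV}, by a dimension count that does not produce the curves. For a minimal resolution of a surface with $n$ singularities of type $A_1$, the lower bound in \cite{BTV,BIX} for $h^0(S^m\Omega^1)$ has leading term
\[\left(\tfrac16(c_1^2-c_2)+\tfrac4{27}n\right)m^3.\]
The coefficient equals $160/27$ for $X$. For $T$ it equals $-40/9$, so that this bound gives no information. Triangles with rational sides and area and \emph{two} rational medians do occur in infinite families; see Buchholz--Rathbun \cite{BR}.

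The corresponding classification problem for the surface of perfect cuboids was posed by Stoll--Testa \cite{ST}. Asiryan \cite{Asiryan} reports that a solution is stated in a preprint of Sato, together with the analogue of Corollary~\ref{C:diophantine}(2). We have not seen that preprint.

Ball quotients branched along line arrangements are studied by Barthel--Hirzebruch--H\"ofer \cite{BHH} and Couwenberg--Heckman--Looijenga \cite{CHL}. The arrangement in Section~\ref{S:lines} is a restriction of the reflection arrangement of type $F_4$. We verify its uniformization directly, but do not claim it as new. Proposition~\ref{P:schwarz} is a form of the relative proportionality inequality of \cite{BHH}, and Miyaoka \cite{Miyaoka} uses related orbifold inequalities to bound degrees of curves. Our contribution in Section~\ref{S:magic} is the observation that this orbifold matches the square conditions \eqref{E:X} exactly, together with the analysis of equality. The inequality in Lemma~\ref{L:hurwitz} is a Riemann--Hurwitz version of arguments of Vojta \cite{Vojta} and Garc\'ia-Fritz--Urz\'ua \cite{GFU}.

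\section{Preliminaries}

\subsection{Covers obtained by extracting square roots}\label{S:kummer}
Let $Z$ be a non-singular projective surface, and let $F_0,\ldots,F_n$ be sections of a line bundle on $Z$ with no common zero. We consider
\[W=\left\{(z,x)\in Z\times\PP^n : (x_0^2:\cdots:x_n^2)=(F_0(z):\cdots:F_n(z))\right\}.\]
Both $X$ and $T$ are of this form. In both cases the divisors of the $F_i$ are reduced and have no common components, so $W$ is irreducible.

Let $C\subset W$ be a curve with image $C'\subset Z$, and write $\tC$ and $\tC'$ for the normalizations. Let $I$ be the set of indices $i$ for which $F_i$ is not identically zero on $C'$, and let $\delta$ be the degree of $C\to C'$.

\begin{lemma}\label{L:kummer}\leavevmode
\begin{enumerate}
\item For $i\in I$, the section $F_i$ has even order at every point of $\tC$.
\item The map $\tC\to\tC'$ is branched exactly at the points where some $F_i$ with $i\in I$ has odd order. If there are $r$ such points, then
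\[2g(C)-2=\delta\left(2g(C')-2+r/2\right).\]
\item There are $2^{\#I-1}/\delta$ curves on $W$ above $C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
At any given point some $F_j$ is non-zero, and $F_i/F_j=(x_i/x_j)^2$. This gives (1). The field $\CC(C)$ is generated over $\CC(C')$ by the square roots of the $F_i/F_j$ with $i,j\in I$. Hence it is a Galois extension with all ramification indices at most $2$, and (2) follows from the Riemann--Hurwitz formula. For (3), note that the general fibre over $C'$ has $2^{\#I-1}$ points, permuted transitively by the sign changes.
\end{proof}

In particular, if $C'$ is rational, then $C$ has genus $0$ for $r\leq3$, genus $1$ for $r=4$, and larger genus for $r\geq5$.

\subsection{Ball quotient orbifolds}\label{S:ball}
Let $S$ be a non-singular projective surface, and let
\[\Delta=\sum_D\left(1-\frac1{m_D}\right)D\]
be a finite sum over non-singular curves $D\subset S$, with integers $m_D\geq2$. We assume that each point of $S$ has a neighbourhood of one of the following two kinds.

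At a \emph{normal crossing point} there are coordinates $z_1,z_2$ in which $\Delta$ has coefficient $1-1/m_i$ along $z_i=0$ and no other components. We allow $m_i=1$. The orbifold chart is
\[(u_1,u_2)\longmapsto(u_1^{m_1},u_2^{m_2}),\]
with local group of order $m_1m_2$.

At a \emph{triple point}, $\Delta$ consists of the curves $z_1=0$, $z_2=0$ and $z_1=z_2$, each with $m_D=2$. The orbifold chart is
\[(u_1,u_2)\longmapsto\left((u_1^2+u_2^2)^2,(u_1^2-u_2^2)^2\right),\]
with local group of order $16$.

The orbifold Euler number $e(S,\Delta)$ is the sum, over the strata of $S$, of the topological Euler number of the stratum divided by the order of its local group. We write $\BB$ for the unit ball in $\CC^2$. The following orbifold version of Yau's theorem is a special case of the main result of \cite{KNS}; see also \cite{Kobayashi}.

\begin{theorem}\label{T:yau}
Suppose that $K_S+\Delta$ is ample and that $(K_S+\Delta)^2=3e(S,\Delta)$. Then $S=\BB/\Lambda$ for a cocompact lattice $\Lambda\subset\Aut(\BB)$, and the map $\BB\to S$ is locally given by the orbifold charts.
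\end{theorem}

Assume that we are in this situation. We give $\BB$ the invariant metric of holomorphic sectional curvature $-1$. Its totally geodesic complex curves are the open subsets of its intersections with complex affine lines. We call these \emph{geodesics}. A germ of a geodesic is determined by its tangent line. Since $\BB$ is the universal orbifold cover, any local lift of an automorphism of $(S,\Delta)$ is an isometry.

Let $f\colon\tC\to S$ be a non-constant morphism from a non-singular projective curve of genus $g$, with image not contained in the support of $\Delta$. Near $p\in\tC$, the map $f$ lifts to $\BB$ after we extract an $N$th root of a local parameter. We define $\theta_p$ to be the multiplicity of the lifted germ divided by $N$. In terms of the coordinates above and $n_i=\ord_p(f^*z_i)$, we have
\begin{equation}\label{E:theta}
\theta_p=\begin{cases}
\min\{n_1/m_1,\ n_2/m_2\}&\text{at a normal crossing point},\\
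\min\{n_1,n_2\}/4&\text{at a triple point}.
\end{cases}
\end{equation}
The second formula holds because the chart is given by two quartic forms with no common factor. We have $\theta_p=1$ for all but finitely many $p$.

\begin{proposition}\label{P:schwarz}
We have
\[\tfrac23\deg f^*(K_S+\Delta)\leq 2g-2+\sum_{p\in\tC}(1-\theta_p).\]
If equality holds, then the local lifts of $f$ to $\BB$ have their images in geodesics.
\end{proposition}
\begin{proof}
The K\"ahler form $\omega$ of the metric has Ricci form $-\frac32\omega$. On the quotient of $\BB$ by a torsion-free subgroup of finite index in $\Lambda$, the canonical class is the pull-back of $K_S+\Delta$. It follows that the metric induced on $\tC$ has area $\frac{4\pi}3\deg f^*(K_S+\Delta)$.

This metric has cone angle $2\pi\theta_p$ at $p$. By the Gauss equation its curvature $\kappa$ is at most $-1$, with equality everywhere only if the lifts are totally geodesic. The Gauss--Bonnet formula
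\[-\frac1{2\pi}\int_{\tC}\kappa\,dA=2g-2+\sum_p(1-\theta_p)\]
now gives both claims.
\end{proof}

\subsection{The right-angled hexagonal tiling}\label{S:hexagon}
Let $\zeta=e^{\pi i/3}$, and let $\HH$ be the hyperbolic plane. We map a regular right-angled hexagon in $\HH$ conformally onto the unit disc, with the vertices going to the sixth roots of unity. Schwarz reflection extends this to a map $\wp\colon\HH\to\PP^1$. It is the universal cover of the orbifold $\PP^1$ with a point of order $2$ at each $\zeta^k$.

The reflected hexagons tile $\HH$, with four tiles at each vertex. We say that a vertex $P$ has \emph{label} $k\in\ZZ/6\ZZ$ if $\wp(P)=\zeta^k$. The deck transformations act transitively on the vertices with a given label, and they include the half-turn about each vertex.

\begin{lemma}\label{L:hexagon}
Let $P$ and $Q$ be distinct vertices of one tile. Suppose that the rotation about $P$ through an angle $\alpha$ maps $Q$ to a vertex with the same label as $Q$. Then
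\[e^{2i\alpha}\in\left\{1,\ -1,\ \frac{-7\pm24i}{25}\right\}.\]
\end{lemma}
\begin{proof}
The edge length $\ell$ satisfies $\cosh\ell=2$. Two consecutive edges are the legs of a right triangle. Hence a short diagonal has hyperbolic cosine $4$, and it makes an angle $\beta$ with the adjacent edge, where $\tan\beta=\tanh\ell/\sinh\ell=1/2$. The circumradius of a tile has hyperbolic cosine $\cot(\pi/6)\cot(\pi/4)=\sqrt3$, so a long diagonal has hyperbolic cosine $5$.

Let $\Omega$ be the union of the four tiles at $P$, and let $k$ be the label of $P$. Seen from $P$, with a suitable edge as reference direction, the other vertices in $\Omega$ are as follows:
\[
\begin{array}{l|ccccc}
\text{label}&k+1&k-1&k+2&k-2&k+3\\\hline
\cosh(\text{distance})&2&2&4&4&5\\
\text{direction modulo }\pi&0&\pi/2&\pm\beta&\pi/2\pm\beta&\pm\pi/4
\end{array}
\]
If the image of $Q$ lies in $\Omega$, then $\alpha$ is $0$, $\pi/2$ or $\pm2\beta$ modulo $\pi$. Since $e^{4i\beta}=(-7+24i)/25$, it remains to show that every vertex $Q'\notin\Omega$ has $\cosh d(P,Q')>5$.

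The edges of the tiling line up to form complete geodesics, which we call walls. Consider a tile $PP_1P_2\cdots P_5$. The wall through $P_1P_2$ has distance $\ell$ from $P$. The wall through $P_2P_3$ has distance $\ell$ from the wall through $PP_1$, which contains $P$. By symmetry, all of $\partial\Omega$ has distance at least $\ell$ from $P$. Hence any vertex has distance at least $\ell$ from any wall not containing it.

The polygon $\Omega$ is convex, so some wall $A$ strictly separates $P$ from $Q'$. Writing $Q''$ for the reflection of $Q'$ in $A$, we obtain
\[\cosh d(P,Q')=\cosh d(P,Q'')+2\sinh d(P,A)\sinh d(Q',A)\geq1+2\sinh^2\ell=7.\qedhere\]
\end{proof}

\section{Curves on the surface of magic squares}\label{S:magic}

\subsection{An arrangement of thirteen lines}\label{S:lines}
The surface $X$ is the cover of the plane $\PP^2$ with coordinates $(a:b:c)$ obtained as in Section~\ref{S:kummer} from the nine entries $a+ib+jc$. To the nine \emph{entry lines} we add the four lines $b=0$, $c=0$ and $b=\pm c$. The resulting arrangement is stable under all permutations and sign changes of $a,b,c$. It has three orbits of lines:
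\[\sM=\{a,\ b,\ c\},\qquad \sR=\{a\pm b,\ a\pm c,\ b\pm c\},\qquad \sL=\{a\pm b\pm c\}.\]
The orbits of intersection points are listed in Table~\ref{table:points}. They account for $18+36+12+12=\binom{13}2$ pairs of lines, so the list is complete.

\begin{table}[ht]
\[
\begin{array}{c|c|c|ccc}
\text{type}&\text{representative}&\text{number}&\sM&\sR&\sL\\\hline
\mathrm{I}&(1:0:0)&3&2&2&0\\
\mathrm{II}&(0:1:1)&6&1&1&2\\
\mathrm{III}&(1:1:1)&4&0&3&0\\
\mathrm{IV}&(2:1:1)&12&0&1&1
\end{array}
\]
\caption{The intersection points and the lines through them.}\label{table:points}
\end{table}

The point $O=(1:0:0)$ lies on no entry line. Each of the other eight points of types I and II lies on exactly three entry lines. We call these the \emph{nodal} points, since the singularities of $X$ are the points above them.

Let $S\to\PP^2$ be the blow-up of the nine points of types I and II. We write $H$ for the pull-back of a line, $D_l$ for the strict transform of the line $l=0$, and $E_P$ for the exceptional curve over $P$. We let $\EI$ and $\EII$ be the sums of the $E_P$ of each type. We define $\Delta$ by the orders
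\[
m_D=\begin{cases}
6&D=D_l\text{ with }l\in\sM,\\
2&D=D_l\text{ with }l\in\sR\cup\sL,\\
3&D=E_P\text{ with }P\text{ of type I},\\
6&D=E_P\text{ with }P\text{ of type II}.
\end{cases}
\]
The four points of type III are triple points in the sense of Section~\ref{S:ball}. All other points of $S$ are normal crossing points.

\begin{lemma}\label{L:ball}
We have $K_S+\Delta\equiv\frac92H-\EI-\frac12\EII$, and $(S,\Delta)$ satisfies the hypotheses of Theorem~\ref{T:yau}.
\end{lemma}
\begin{proof}
The coefficients of the thirteen lines add up to $15/2$. Those of the lines through a point of type I or II add up to $8/3$ or $7/3$, respectively. Hence
\[K_S+\Delta\equiv\left(-3+\tfrac{15}2\right)H+\left(1+\tfrac23-\tfrac83\right)\EI+\left(1+\tfrac56-\tfrac73\right)\EII,\]
which is the stated class. Its square is $\frac{81}4-3-\frac64=\frac{63}4$.

Each line in $\sR$ contains one point of type I and one of type II. Hence $K_S+\Delta$ has degree $3$ on its strict transform. It also has positive degree on each $E_P$. Since
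\[2(K_S+\Delta)\equiv3H+\sum_{l\in\sR}D_l,\]
it has positive degree on every other curve as well. So it is ample by Nakai's criterion.

Next we compute $e(S,\Delta)$. By Table~\ref{table:points}, each of the ten curves from $\sR\cup\sL$ meets the rest of $\Delta$ in six points. Each of the other twelve components meets it in four points; nine of these components have order $6$ and three have order $3$. The one-dimensional strata thus have total Euler number $-40-18-6=-64$, and they contribute
\[-\tfrac{40}2-\tfrac{18}6-\tfrac63=-25.\]
On $\EI$ there are $6$ crossings with local group of order $18$ and $6$ with order $6$. On $\EII$ there are $6$ with order $36$ and $18$ with order $12$. Together with the points of types III and IV, this gives $52$ points, which contribute
\[\tfrac6{18}+\tfrac66+\tfrac6{36}+\tfrac{18}{12}+\tfrac4{16}+\tfrac{12}4=\tfrac{25}4.\]
As $S$ has Euler number $12$, the open stratum has Euler number $12+64-52=24$. We obtain $e(S,\Delta)=24-25+\frac{25}4=\frac{21}4$, as required.
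\end{proof}

\subsection{Local contributions to the genus}\label{S:local}
We represent $\frac23(K_S+\Delta)$ by an effective divisor supported on $\Delta$. Set
\[G=\tfrac13D_a+\tfrac56(D_b+D_c)+\tfrac12(D_{b+c}+D_{b-c})+2E_O+\tfrac12\sum_{P\text{ nodal}}E_P.\]
The coefficients of the five lines add up to $3$. Those of the lines through $P$ add up to $8/3$ for $P=O$, to $7/6$ for the other points of type I, and to $5/6$ for the points of type II. Therefore
\begin{equation}\label{E:G}
G\equiv3H-\tfrac23\EI-\tfrac13\EII\equiv\tfrac23(K_S+\Delta).
\end{equation}

Let $C\subset X$ be a curve of genus $g$ that does not lie above any of the thirteen lines, and let $f\colon\tC\to S$ be the induced map. For $p\in\tC$ we set
\[\epsilon_p=\ord_p(f^*G)-1+\theta_p.\]
By \eqref{E:G}, Proposition~\ref{P:schwarz} takes the form
\begin{equation}\label{E:main}
2g-2\geq\sum_{p\in\tC}\epsilon_p.
\end{equation}

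\begin{lemma}\label{L:parity}
If $l$ is an entry and $P$ is a nodal point, then $f^*D_l$ and $f^*E_P$ have even order at every point of $\tC$.
\end{lemma}
\begin{proof}
The divisor of an entry $l$ on $S$ is $D_l+\sum E_P$, where the sum runs over the nodal points on $l=0$. Its pull-back is even by Lemma~\ref{L:kummer}(1). Suppose that $f(p)\in E_P$. Of the three entry lines through $P$, at most one has a strict transform passing through $f(p)$. Using one of the others, we see that $\ord_p(f^*E_P)$ is even. The claim for $D_l$ follows.
\end{proof}

For a component $D$ of $\Delta$, let $\gamma_D$ be its coefficient in $G$. We set $k_D=2$ if $D$ occurs in Lemma~\ref{L:parity} and $k_D=1$ otherwise. Thus $\ord_p(f^*D)\geq k_D$ whenever $f(p)\in D$. The key fact is that every number in the last column of Table~\ref{table:weights} is at least $1$.

\begin{table}[ht]
\[
\begin{array}{l|ccc|c}
D&m_D&\gamma_D&k_D&k_D(\gamma_D+1/m_D)\\\hline
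D_a&6&1/3&2&1\\
D_l\text{ for the other entries }l&2&0&2&1\\
D_b,\ D_c&6&5/6&1&1\\
D_{b+c},\ D_{b-c}&2&1/2&1&1\\
E_O&3&2&1&7/3\\
E_P\text{ for nodal }P\text{ of type I}&3&1/2&2&5/3\\
E_P\text{ for }P\text{ of type II}&6&1/2&2&4/3
\end{array}
\]
\caption{Orders, coefficients and minimal contact orders.}\label{table:weights}
\end{table}

\begin{lemma}\label{L:local}
For every $p\in\tC$ we have $\epsilon_p\geq0$. If $f(p)\in E_O$, then $\epsilon_p>0$. If $f(p)\in E_P$ for a nodal point $P$, then $\epsilon_p\geq\frac16\ord_p(f^*E_P)$.
\end{lemma}
\begin{proof}
First suppose that $f(p)$ is a triple point. Two of the three lines through it are entry lines, so the multiplicity $\mu=\min\{n_1,n_2\}$ of the branch is at least $2$. The third line is $b=\pm c$, so $\ord_p(f^*G)\geq\mu/2$. By \eqref{E:theta} we obtain $\epsilon_p\geq3\mu/4-1>0$.

Now suppose that $f(p)$ is a normal crossing point. Let $\gamma_i\geq0$ be the coefficient of $z_i=0$ in $G$. We number the coordinates so that $\theta_p=n_1/m_1$. Then
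\begin{equation}\label{E:eps}
\epsilon_p=\left(n_1\left(\gamma_1+\frac1{m_1}\right)-1\right)+n_2\gamma_2,
\end{equation}
where the last term is read as $0$ if $\gamma_2=0$. The expression in the outer parentheses is non-negative. This is clear if $m_1=1$, and otherwise it follows from Table~\ref{table:weights}. Hence $\epsilon_p\geq0$.

If $f(p)\in E_O$, then $\ord_p(f^*G)\geq2$, so $\epsilon_p>0$. Finally, suppose that $f(p)\in E_P$ for a nodal point $P$. If $E_P$ is given by $z_2=0$, then \eqref{E:eps} yields $\epsilon_p\geq n_2/2$. If it is given by $z_1=0$, then $n_1\geq2$ and $\epsilon_p\geq\frac23n_1-1\geq n_1/6$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:nodes}}\label{S:proof_nodes}
The hypothesis says that $C$ does not lie above any of the thirteen lines. Near a point above a nodal point $P$, the surface $X$ is a quadric cone $v_1^2+v_3^2=2v_2^2$, and the ideal of $P$ pulls back to $(v_1^2,v_2^2,v_3^2)$. On the minimal resolution this ideal defines $2\sE$. Hence
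\[\sum_{P\text{ nodal}}\deg f^*E_P=2\,\sE\cdot C.\]
By \eqref{E:main} and Lemma~\ref{L:local} we obtain $2g-2\geq\frac13\,\sE\cdot C$.\qed

\subsection{The case of equality}
\begin{lemma}\label{L:equality}
A curve $C\subset X$ that does not lie above any of the thirteen lines has genus at least $2$.
\end{lemma}
\begin{proof}
By \eqref{E:main} and Lemma~\ref{L:local} we have $g\geq1$. Suppose that $g=1$. Then $\epsilon_p=0$ for all $p$, and equality holds in Proposition~\ref{P:schwarz}. So the local lifts of $f$ lie in geodesics, and by Lemma~\ref{L:local} the image of $f$ is disjoint from all nine curves $E_P$. In particular it avoids the point $a=c=0$. Hence the function $h=c/a$ on $\tC$ has degree $d=\deg f^*H>0$. We count its ramification points.

Let $p$ be a point with $f(p)\in D_b$. The line $b=0$ meets the other twelve lines only in points of types I and II. Therefore $f(p)$ lies on no other component of $\Delta$, and $h(p)\notin\{1,-1,\infty\}$. We use the coordinates $z_1=b/a$ and $z_2=c/a-h(p)$ at $f(p)$. We have $0=\epsilon_p>\frac56n_1-1$, so $n_1=1$. This shows that there are exactly $d$ such points $p$, and that the branch at each of them has the form $z_2=\phi(z_1)$ with $\phi$ holomorphic.

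In the orbifold chart $(u,z_2)\mapsto(u^6,z_2)$, the branch lifts to the curve $z_2=\phi(u^6)$. This is a geodesic tangent to the $u$-axis. The involution $b\mapsto-b$ is an automorphism of $(S,\Delta)$, so its lift
\[(u,z_2)\longmapsto(e^{\pi i/6}u,z_2)\]
is an isometry. It fixes the origin and preserves the tangent line of the geodesic, so it preserves the geodesic. Thus $\phi(-z_1)=\phi(z_1)$, and $h$ is ramified at $p$.

In addition, the fibres of $h$ over $\infty$, $1$ and $-1$ are the divisors of the entries $a$, $a-c$ and $a+c$. These are even, so each contributes at least $d/2$ to the ramification divisor of $h$. That divisor therefore has degree at least $d+3d/2$. But on a curve of genus $1$ it has degree $2d$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T:magic}}\label{S:proof_magic}
By Lemma~\ref{L:equality} we only need to consider curves $C$ above the thirteen lines. On a line, the entries that do not vanish identically restrict to linear forms. So the number $r$ in Lemma~\ref{L:kummer} is the number of distinct zeros of these forms, and $\delta=2^{r-1}$. Up to the symmetries generated by $b\mapsto-b$ and $b\leftrightarrow c$, which preserve the set of entries, there are five cases:
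\[
\begin{array}{l|l|c|c}
\text{line}&\text{non-zero entries up to scalars}&r&g(C)\\\hline
b=0&a,\ a\pm c&3&0\\
a=0&b,\ c,\ b\pm c&4&1\\
b=c&a,\ a\pm b,\ a\pm2b&5&5\\
a=b+c&b,\ c,\ b+c,\ 2b+c,\ b+2c&5&5\\
a=b&b,\ c,\ b\pm c,\ 2b\pm c&6&17
\end{array}
\]
A line in $\PP^2$ pulls back to a quadric section of $X$, so $C$ has degree $\delta/2$. By Lemma~\ref{L:kummer}(3), there are $2^8/4=64$ conics above each of $b=0$ and $c=0$, and $2^7/8=16$ quartics above $a=0$.\qed

\section{Curves on the surface of perfect triangles}

\subsection{Setup}
The coordinates $(x_1^2:x_2^2:x_3^2:w)$ map $T$ onto a non-singular quadric. We identify this quadric with $\PP^1\times\PP^1$ as follows. Take affine coordinates $(s,t)$, and for $k\in\ZZ/6\ZZ$ set
\[F_k=\zeta^{-k}(s-\zeta^k)(t-\zeta^k)=\zeta^{-k}st-(s+t)+\zeta^k,\]
regarded as a form of bidegree $(1,1)$. Then \eqref{E:T} is satisfied by
\begin{equation}\label{E:param}
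x_i^2=F_{2i},\qquad y_i^2=3F_{2i+3},\qquad w=\sqrt3\,(s-t),\qquad\sigma=-3(s+t).
\end{equation}
Since $F_0,F_2,F_4,s-t$ form a basis of the forms of bidegree $(1,1)$, this exhibits $T$ as the cover of $\PP^1\times\PP^1$ obtained as in Section~\ref{S:kummer} from $F_0,\ldots,F_5$.

We will use the quantities
\[U=\prod_{i=1}^3(3x_i^2-\sigma),\qquad V=(x_1^2-x_2^2)(x_2^2-x_3^2)(x_3^2-x_1^2).\]
The numbers $x_i^2-\sigma/3=\zeta^{-2i}st+\zeta^{2i}$ are the roots of the cubic $z^3-3stz-(st)^3-1$. Taking their product and their discriminant gives
\begin{equation}\label{E:UV}
U=27\left((st)^3+1\right),\qquad V^2=-27\left((st)^3-1\right)^2.
\end{equation}
So the isosceles locus is the preimage of the three curves $st=\zeta^{2k}$.

Next, let $q(s,t)=11s^2+38st+11t^2$. We have $5\sigma^2-4w^2=3q(s,t)$ and $\prod_kF_k=-(s^6-1)(t^6-1)$. Squaring \eqref{E:extra}, we find that it defines the preimage of
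\begin{equation}\label{E:Phi}
\Phi\colon\ 256(s^6-1)(t^6-1)+(s-t)^2q(s,t)^2=0.
\end{equation}

\subsection{The curves of genus $1$}
In the following two lemmas, the \emph{slope} of a branch is the value of $dt/ds$.

\begin{lemma}\label{L:isosceles}
The curves on $T$ above $st=\zeta^{2k}$ have genus $1$. They are unramified over the point $(\zeta^k,\zeta^k)$, where $st=\zeta^{2k}$ has slope $-1$.
\end{lemma}
\begin{proof}
On this curve $F_j$ vanishes at $s=\zeta^j$ and at $s=\zeta^{2k-j}$. These two zeros coincide exactly when $j\equiv k\pmod3$. So the branch points in Lemma~\ref{L:kummer} are the four sixth roots of unity other than $\pm\zeta^k$.
\end{proof}

\begin{lemma}\label{L:Phi}
The curves on $T$ above $\Phi$ have genus $1$, and their normalizations are unramified over the normalization of $\Phi$. At each point $(\zeta^k,\zeta^k)$ the curve $\Phi$ has a node, whose branches have slopes $(-7\pm24i)/25$.
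\end{lemma}
\begin{proof}
Set $\rho=s/t$ and $\tau=t^6$. By inspection of \eqref{E:Phi}, the functions $s$, $t$ and $\rho$ are non-constant on each component of $\Phi$. The equation becomes
\begin{equation}\label{E:quadratic}
256\rho^6\tau^2-B\tau+256=0,\quad\text{where }B=256(\rho^6+1)-(\rho-1)^2q(\rho,1)^2.
\end{equation}
Its discriminant is $(B-512\rho^3)(B+512\rho^3)$. Each factor is a difference of two squares, and we find
\begin{equation}\label{E:factor}
\begin{aligned}
B-512\rho^3&=27(\rho-1)^2(\rho+1)^2(5\rho^2-22\rho+5),\\
B+512\rho^3&=(3\rho-1)^2(\rho-3)^2(3\rho+5)(5\rho+3).
\end{aligned}
\end{equation}
The square-free part has four distinct roots, so the field $\CC(\rho,\tau)$ has genus $1$.

By \eqref{E:quadratic}, the zeros and poles of $\tau$ lie over $\rho=0$ and $\rho=\infty$. The polynomial $B$ has degree $6$ and constant term $135$. Hence $\tau$ has order $0$ or $-6$ at the points over $\rho=0$, and order $0$ or $6$ at those over $\rho=\infty$. Adjoining the sixth root $t$ of $\tau$ is therefore unramified, and every component of $\Phi$ has genus $1$.

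By \eqref{E:Phi}, the product $\prod_kF_k$ has even order at each point of the normalization of $\Phi$. If two different $F_k$ vanished at a point of $\Phi$, then $s$ and $t$ would be distinct sixth roots of unity with $q(s,t)=0$. This is impossible, because the roots of $q(\rho,1)$ are real and different from $\pm1$. So every $F_k$ has even order everywhere, and Lemma~\ref{L:kummer} gives the first assertion.

The curve $\Phi$ is stable under $(s,t)\mapsto(\zeta s,\zeta t)$, so it suffices to compute the slopes at $(1,1)$. The tangent cone there is
\[256\cdot36\,(s-1)(t-1)+60^2(s-t)^2=0.\]
Hence the slopes are the roots of $25\lambda^2+14\lambda+25$.
\end{proof}

\subsection{Ramification and rigidity}
Let $C\subset T$ be a curve of genus $g$ on which $s$ and $t$ are distinct non-constant functions. We write $d_s$ and $d_t$ for their degrees on $\tC$. By Lemma~\ref{L:kummer}(1), the orders of $s-\zeta^k$ and $t-\zeta^k$ have the same parity at any point where one of them vanishes. Let $\sN\subset\tC$ be the set of points at which both vanish to odd order for some $k$.

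\begin{lemma}\label{L:hurwitz}
We have $g\geq1$. If $g=1$, then $\#\sN=2d_s=2d_t$. Moreover, in that case $s$ and $t$ are branched only over the sixth roots of unity, with ramification index $1$ at the points of $\sN$ and index $2$ at all other points above the sixth roots of unity.
\end{lemma}
\begin{proof}
Let $n=\#\sN$. The six fibres of $s$ over the $\zeta^k$ contain at most $n+(6d_s-n)/2$ distinct points. The Riemann--Hurwitz formula gives
\[2g-2\geq-2d_s+\left(3d_s-\frac n2\right)=d_s-\frac n2,\]
and the same holds for $t$. The points of $\sN$ map to the diagonal, so $n\leq d_s+d_t$. Adding the inequalities, we get $4g-4\geq0$. If $g=1$, then all of them are equalities, which gives the remaining claims.
\end{proof}

\begin{lemma}\label{L:rigid}
Suppose that $g=1$, and let $p\in\sN$ map to $(\zeta^k,\zeta^k)$.
\begin{enumerate}
\item The image of $C$ in $\PP^1\times\PP^1$ is determined by $k$ and the slope at $p$.
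\item For at least one $p\in\sN$ the slope is $-1$ or $(-7\pm24i)/25$.
\end{enumerate}
\end{lemma}
\begin{proof}
We regard $\tC$ as an orbifold with points of order $2$ at $\sN$. By Lemma~\ref{L:hurwitz}, both $s$ and $t$ are orbifold coverings of the orbifold in Section~\ref{S:hexagon}. So there is a universal orbifold cover $\nu\colon\HH\to\tC$ with
\[s\circ\nu=\wp\quad\text{and}\quad t\circ\nu=\wp\circ\gamma\quad\text{for some }\gamma\in\Aut(\HH).\]

Let $P\in\nu^{-1}(p)$. Then $P$ and $\gamma(P)$ are both vertices with label $k$. After composing $\gamma$ with a deck transformation of $\wp$, we may assume that $\gamma$ is a rotation about $P$, say through the angle $\alpha$. Since $\wp-\zeta^k$ has a double zero at $P$, the slope at $p$ is $e^{2i\alpha}$.

The image of $C$ is the image of the map $(\wp,\wp\circ\gamma)$. It depends only on $k$ and on $\alpha$ modulo $\pi$, because the deck transformations are transitive on the vertices with label $k$ and include the half-turn about $P$. This proves (1). It also shows that the slope is never $1$, as that would give $s=t$.

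For (2), the preimage of the unit circle under $s$ cuts $\tC$ into $2d_s$ hexagons. Two corners meet at each point of $\sN$, so $4d_s$ of the corners of these hexagons lie at points of $\sN$. Hence some hexagon has at least two such corners. Lifting it to $\HH$, we obtain distinct vertices $P,Q$ of one tile with $\nu(P),\nu(Q)\in\sN$. We take $p=\nu(P)$ and choose $\gamma$ as above. Since $s$ and $t$ agree at $\nu(Q)$, the point $\gamma(Q)$ is a vertex with the same label as $Q$. The claim now follows from Lemma~\ref{L:hexagon}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:triangle}}\label{S:proof_triangle}
Let $C\subset T$ be a curve. If $s$ or $t$ is constant on $C$, then $r$ is $5$ or $6$ in Lemma~\ref{L:kummer}, so $C$ has genus greater than $1$. If $s=t$ on $C$, which means that $w=0$, then $r=0$ and $C$ has genus $0$. In all other cases Lemma~\ref{L:hurwitz} shows that the genus is at least $1$. This proves (1).

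Suppose that $C$ has genus $1$. Choose $p\in\sN$ as in Lemma~\ref{L:rigid}(2), and let $(\zeta^k,\zeta^k)$ be its image. By Lemmas~\ref{L:isosceles} and~\ref{L:Phi}, there is a curve $C_1\subset T$ of genus $1$, lying above $st=\zeta^{2k}$ or above $\Phi$, with a branch over $(\zeta^k,\zeta^k)$ of the same slope. The function $s-\zeta^k$ has a simple zero on that branch, so the corresponding point belongs to the set $\sN$ of $C_1$. By Lemma~\ref{L:rigid}(1), the curves $C$ and $C_1$ have the same image in $\PP^1\times\PP^1$. Together with Lemmas~\ref{L:isosceles} and~\ref{L:Phi}, this proves (2).

For (3), we first consider the isosceles locus, where we may assume that $x_2^2=x_3^2$. The function $\xi=4x_2^2/x_1^2$ is non-constant on each component, and by \eqref{E:T} we have
\[\xi-1=(y_1/x_1)^2,\qquad \xi+8=(2y_2/x_1)^2.\]
So we obtain a map, defined over $\QQ$, to the elliptic curve
\[\eta^2=\xi(\xi-1)(\xi+8).\]

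On the locus \eqref{E:extra}, equation \eqref{E:quadratic} gives $256((st)^3\pm1)^2=t^6(B\pm512\rho^3)$. We substitute \eqref{E:factor} and use \eqref{E:UV}, together with $(s+t)^2=\sigma^2/9$ and $(s-t)^2=w^2/3$. This yields
\[
256\,U^2=(\sigma^2-12w^2)^2(16\sigma^2-3w^2),\qquad
256\,V^2=9\sigma^2w^2(\sigma^2-8w^2).
\]
The function $\xi=16\sigma^2/w^2$ is non-constant on each component, because $\rho$ is. The two identities show that $\xi-3$ and $\xi-128$, like $\xi$ itself, are squares of functions defined over $\QQ$. So we obtain a map, defined over $\QQ$, to the elliptic curve
\[\eta^2=\xi(\xi-3)(\xi-128).\]

These two elliptic curves have conductors $48$ and $30$, respectively, and both have rank $0$ over $\QQ$ by \cite[Table~1]{Cremona}. Since our maps are non-constant on every component, each curve of genus $1$ on $T$ contains only finitely many rational points.\qed

\end{document}
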